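# The Parameterized Complexity of the Minimum Triangulation Problem for Convex 3-Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every triangulation of a convex 3-polytope with $n$ vertices has at least $n-3$ tetrahedra, and finding a smallest one is NP-hard. The Parameterized Minimum Triangulation problem asks whether $n-3+k$ tetrahedra suffice. We determine its parameterized complexity. We cut a solution into blocks of $O(k)$ tetrahedra and show that each block can be rebuilt by a backtracking walk from $O(k\log s)$ bits and one starting triangle, where $s$ is the largest number of vertices on a facet. This gives an algorithm running in time $O^*(s^{O(k)})$. The problem is therefore solvable in time $O^*(2^{O(k)})$ on simplicial polytopes, and in polynomial time on all convex 3-polytopes for each fixed $k$. We also prove that it is W[1]-hard when $s$ is unbounded.

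## 1 Introduction

Let $P$ be a convex polytope in $\mathbb R^3$ with $n$ vertices. A *triangulation* of $P$ is a set of tetrahedra spanned by vertices of $P$, whose union is $P$ and any two of which meet in a common, possibly empty, face. Its *size* is the number of its tetrahedra. The size equals $n-3$ plus the number of edges passing through the interior of $P$.

Small triangulations are of interest in mesh generation [4]. They also underlie the lower bound of Sleator, Tarjan and Thurston on rotation distance [17].

Coning from one vertex gives size at most $2n-7$ [11]. Bern and Eppstein [4] asked whether the minimum size can be computed in polynomial time. Below et al. [1] showed that it depends on the coordinates of $P$, and not only on its combinatorial type. Below, De Loera and Richter-Gebert [2], building on Ruppert and Seidel [16], proved that the problem is NP-complete. They also showed that it is polynomial for stacked polytopes, where size $n-3$ is attained. Chin, Fung and Wang [6] gave a $(2-\Omega(1/\sqrt n))$-approximation for simplicial polytopes.

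The Parameterized Minimum Triangulation problem covers the range between the stacked case and the general case: it asks for a triangulation of size at most $n-3+k$, with parameter $k$. To our knowledge, neither an FPT algorithm nor a parameterized hardness result was known, for simplicial polytopes or in general.

In this paper we settle both cases. If every facet has at most $s$ vertices, we solve the problem in time $O^*(s^{O(k)})$ (Theorem 2), without any general position assumption. If $s$ is unbounded, the problem is W[1]-hard (Theorem 4). We also obtain an $O^*(2^{O(n)})$-time exact algorithm for all convex 3-polytopes (Theorem 3).

Enumerating the action sequences of a nondeterministic walk is a technique used for flip distance by Kanj, Sedgwick and Xia [13] and, with backtracking, by Feng et al. [12]. Building a complex from a tree of tetrahedra by folding is due to Durhuus and Jonsson [10], and was used for mesh compression in [18]. An exponential bound on the number of combinatorial types of triangulated convex 3-polytopes of a given size follows from [3, 5]. The new ingredients of our algorithm are the decomposition into blocks and a way of locating the vertices of a block with $O(\log s)$ bits each on average.

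## 2 Preliminaries

Throughout, $P$ has a rational vertex set $V$, and $s\ge3$ is the largest number of vertices on a facet. A segment or triangle spanned by vertices of $P$ is *outer* if it lies in the boundary of $P$, and *inner* otherwise. A triangle is *plain* if its three edges are outer. A plain triangle may still be inner. For distinct $a,b\in V$, let $C(a,b)$ be the set of vertices $x\ne a,b$ such that $ax$ and $bx$ are outer.

> **Parameterized Minimum Triangulation**
> **Input:** A convex 3-polytope $P$ with $n$ vertices and an integer $k\ge0$.
> **Question:** Does $P$ have a triangulation of size at most $n-3+k$?

Let $T$ be a triangulation with $k_T$ inner edges and $f_T$ inner triangles. It has $3n-6$ outer edges and $2n-4$ outer triangles. Euler's formula and the identity $4|T|=2f_T+2n-4$ give
$$|T|=n-3+k_T,\qquad f_T=|T|-1+k_T. \tag{1}$$

The *dual graph* $D$ has the tetrahedra of $T$ as nodes and the inner triangles as undirected *arcs*. It is connected, so its cycle space over $\mathbb Z_2$ has dimension $k_T$. The tetrahedra containing a given vertex or edge induce a connected subgraph. The triangles containing an inner edge $e$ form a cycle $Z_e$.

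For a multiset $A$ of tetrahedra, let $\operatorname{vol}A$ be their total volume. Let $\partial A$ be the formal sum of their outward oriented *inner* triangles, where opposite orientations cancel.

**Lemma 1.** (a) If $\partial A=\partial A'$, then $\operatorname{vol}A-\operatorname{vol}A'$ is an integer multiple of $\operatorname{vol}P$.
(b) [8, Theorem 1.1] If $\partial A=0$ and $\operatorname{vol}A=\operatorname{vol}P$, then $A$ is a triangulation of $P$.

*Proof of (a).* Count the tetrahedra of $A$ containing a generic point of $P$, and subtract the count for $A'$. The difference does not change when the point crosses inner triangles, so it is a constant integer. Integrate it over $P$. ∎

**Lemma 2.** Let $abc$ be an inner triangle with $ac$ and $bc$ outer. The closed half-plane bounded by the line $ab$ and containing $c$ meets $P$ exactly in $abc$. If $ab$ is outer too, then so does the whole plane.

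*Proof.* The plane meets $P$ in a convex polygon having $a,b,c$ among its vertices. An outer segment in this plane lies in the boundary of the polygon, so it is a side of the polygon. ∎

A problem is *fixed-parameter tractable* (FPT) if it is solvable in time $O^*(f(k))$ for a computable function $f$. Here $O^*$ hides a factor polynomial in the input length. We refer to [7] for W[1]-hardness.

## 3 The Algorithm for Parameterized Minimum Triangulation

Fix a triangulation $T$ with $k_T\le k$. We first order its inner edges so that each depends only on earlier ones.

**Lemma 3.** The inner edges can be ordered as $e_1,\dots,e_{k_T}$ so that each $e_i$ lies in a triangle $w_i$ of $T$ whose other two edges are outer or precede $e_i$.

*Proof.* Choose a linear height function that is injective on $V$, and let $v$ be a vertex other than the lowest. Form a graph $L_v$ on the lower neighbours of $v$ in $T$, joining $a$ and $b$ when $vab$ is a triangle of $T$.

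The part of the tangent cone of $P$ at $v$ lying strictly below $v$ is convex, hence connected. It is covered by the closed cones of the tetrahedra at $v$. Two of these cones meet below $v$ only if their tetrahedra share a vertex lower than $v$. The lower vertices of one tetrahedron are pairwise adjacent in $L_v$. Hence $L_v$ is connected.

Some edge $va$ of $P$ descends from $v$, and it is an outer edge of $T$. Search $L_v$ from $a$. Whenever a new vertex $b$ is reached from $b'$ and $vb$ is inner, append $vb$ to the order with the triangle $vbb'$. Treating the vertices $v$ by increasing height proves the lemma. ∎

We call $w_i$ the *witness* of $e_i$. It lies on $Z_{e_i}$, and on no $Z_{e_j}$ with $j>i$. Therefore
$$w_{\min I}\in\sum_{i\in I}Z_{e_i}\quad\text{for every nonempty }I. \tag{2}$$
In particular, the cycles $Z_e$ are independent and form a basis of the cycle space.

**Definition 1.** A tetrahedron of $T$ is *light* if it has exactly one inner edge, called its *axis*. It is *heavy* if it has more than one. A *wall* is a plain inner triangle of $T$. A *fin* is a non-plain triangle shared by two light tetrahedra; its only inner edge is their common axis. The *blocks* are the components of $D$ after all walls and fins are deleted.

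A *door* is an arc between two different blocks. Let $\bar D$ be the multigraph of blocks and doors. For a block $B$, the components of $D-B$ are its *branches*. The doors between $B$ and one branch form a *gate* of $B$.

**Lemma 4.** (a) A block with more than one tetrahedron has at most $8k$ tetrahedra.
(b) Each door lies on at most one cycle of $\bar D$. The doors containing a given inner edge, if there are any, form a cycle.
(c) A gate is one wall or two fins with a common axis. Two doors of a block with a common axis form a gate.

*Proof.* (a) Delete the walls from $D$. Heavy tetrahedra now have degree 3 or 4, light ones have degree 2, and the others are isolated. Each component has cycle rank at most $k$, so $\sum(\deg\tau-2)\le2k$ over its heavy tetrahedra $\tau$. In a block with more than one member, every member is heavy or adjacent to a heavy member. Its size is thus at most $\sum(\deg\tau+1)\le4\sum(\deg\tau-2)\le8k$.

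(b) Let $\bar Z_e$ be the set of doors in $Z_e$. It has even degree at every node of $\bar D$. These sets are pairwise disjoint, since a door has at most one inner edge. A cycle of $\bar D$ lifts to a cycle of $D$, so it is a union of sets $\bar Z_e$. Being a cycle, it equals one of them. Conversely, a nonempty $\bar Z_e$ contains a cycle, and therefore equals it.

(c) A gate with one door is a bridge of $\bar D$, so by (b) it is a wall. In a larger gate, any two doors lie on a common cycle. A cycle has only two arcs at each of its nodes, so both assertions follow from (b). ∎

The algorithm lists candidates for the blocks and assembles them along their gates. Guessing the vertices of a block directly would give $n^{O(k)}$ candidates. The next two subsections reduce this to $s^{O(k)}n^{O(1)}$.

### 3.1 Nondeterministic construction of a block

The process **NDBLOCK** first glues abstract tetrahedra together and then labels their corners with vertices of $P$.

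Given an unglued face and one of its edges, we can walk around that edge. We pass to the other face of the same tetrahedron at the edge and, if it is glued, cross it and repeat. The unglued face where this stops is the *neighbour* across the edge. The tetrahedra visited form a *run*.

A *turn* from a labelled triangle $abc$ consists of one of its edges, say $ab$, a direction of rotation, and an integer $r\ge1$. We call $ab$ the *pivot* and $r$ the *rank*. Rotate a half-plane around the line $ab$, starting at $c$. The turn returns the $r$-th vertex of $C(a,b)$ that is met. Vertices in the starting half-plane count, and ties are broken by a fixed numbering of $V$.

> **NDBLOCK**
> 1. Start with one abstract tetrahedron. For each face in turn, guess one of five *actions*:
>    - *grow:* glue a new tetrahedron to the face, process its three other faces recursively, and backtrack;
>    - *mark* one of the three edges of the face;
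>    - *skip* the face.
> 2. While two unglued faces are neighbours across an edge that is marked in both, glue them, matching the ends of that edge.
> 3. Guess an unglued face and labels for its corners. From it, search the unglued faces through the neighbour relation, in a fixed order. Each new face inherits two labels. Obtain the third by guessing a turn from the face it was reached from.
> 4. Copy labels across glued faces and output the resulting set of tetrahedra.

An execution is abandoned if a step is undefined, if the labels are inconsistent or incomplete, or if a tetrahedron is flat.

### 3.2 The sequence of actions and turns

The following theorem is what makes the enumeration efficient.

**Theorem 1.** Every block with $m\ge2$ tetrahedra is output by an execution of **NDBLOCK** with $3m+1$ actions and at most $2m+1$ turns, whose ranks sum to at most $1344s^3m$.

We prove it after five lemmas. The *surface* of a set of tetrahedra consists of the triangles, inner or outer, that belong to exactly one of its members. A surface triangle of a block is plain or a fin. Every plain face of a member is on the surface, because walls lie on no $Z_e$ and are therefore bridges of $D$.

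**Lemma 5.** Let $B$ be a block, or let $B=T$. For suitable $3|B|+1$ actions, Steps 1 and 2 produce a copy of $B$ glued along exactly the arcs of $D[B]$.

*Proof.* Let $W$ be the set of witnesses $w_i$ with $Z_{e_i}\subseteq D[B]$. We claim that $D[B]-W$ is a tree.

Delete the arcs of $W$ by increasing index. When $w_i$ is deleted, the cycle $Z_{e_i}$ is still intact, so the graph stays connected.

Now let $\sum_{i\in I}Z_{e_i}$ be a cycle of $D[B]$, and put $j=\min I$. By (2) the cycle contains $w_j$. If $B=T$, then $w_j\in W$. If $B$ is a block, the cycle has no door. Different cycles $Z_e$ share no door, so $Z_{e_j}$ has no door either. Since $Z_{e_j}$ meets $B$, it lies in $D[B]$, and again $w_j\in W$. This proves the claim.

Grow along this tree, mark $e_i$ on both copies of each $w_i\in W$, and skip the surface triangles. An edge is marked only on the two copies of its witness, so every gluing in Step 2 is correct. If some witnesses in $W$ remain unglued, let $w_i$ be the one of largest index. All other arcs of $Z_{e_i}$ are glued, so Step 2 can glue $w_i$. ∎

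For the rest of this subsection, $B$ is a block with $m\ge2$ tetrahedra. We identify the unglued faces with its surface triangles.

**Lemma 6.** The surface of $B$ is connected under the neighbour relation.

*Proof.* Otherwise it splits into two nonempty sets closed under this relation. In each set the triangles at any edge are paired off, so both sets are 2-cycles modulo 2. Since $P$ is a ball, they are the surfaces of unique sets $X,X'\subseteq T$, and $X\triangle X'=B$.

The graph $D[B]$ is connected, and none of its arcs is on the surface of $B$. Thus each of $X,X'$ contains $B$ or avoids it, and one of them, say $X$, avoids it. The surface of $X$ then consists of doors of $B$. So $X$ is a nonempty union of branches and has no outer triangle.

However, the surface of a branch is a nonempty 2-cycle and has at least four triangles. At most two are in its gate, and the others are outer. This is a contradiction. ∎

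The *wedge* of a tetrahedron at its edge $ab$ is the intersection of its two closed facet half-spaces whose boundaries contain $ab$. A turn *sweeps* a set of tetrahedra if the half-plane, up to the vertex returned, covers exactly their wedges at the pivot.

**Lemma 7.** Step 3 can label the surface correctly by turns that sweep only tetrahedra of $B$, so that:

(a) a turn with an outer pivot sweeps a run between two plain surface triangles;

(b) each tetrahedron is swept at most three times around each pivot.

*Proof.* Consider a step from $abc$ to its neighbour $abd$.

Suppose that both triangles are plain, or that $ab$ is inner, in which case both are fins. Then $d\in C(a,b)$. We turn around $ab$ and sweep the run.

Otherwise $ab$ is outer and one of the two triangles is a fin $uvp$ with axis $uv$, where we may assume $ab=up$. Let $\sigma=uvpq$ be the light tetrahedron of $B$ on this fin. Its faces $upq$ and $vpq$ are plain, so the other triangle is $upq$. From $uvp$ we find $q\in C(u,v)$ by turning around $uv$. From $upq$ we find $v\in C(p,q)$ by turning around $pq$. Either turn sweeps only $\sigma$. This gives (a).

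Each run is used by at most one step of the first kind. Since $m\ge2$, a light tetrahedron has at most one fin on the surface, so it is used by at most two steps of the second kind. This gives (b). ∎

Let $N$ be the set of vertices of all facets of $P$ that contain an edge of $B$. There are at most $6m$ edges in $B$, each in at most two facets, so $|N|\le12sm$. Every vertex of $B$ lies on a surface triangle and hence on an outer edge of $B$. Thus it belongs to $N$.

**Lemma 8.** Suppose that a turn of Lemma 7 has pivot $ab$ and sweeps $\tau$. Then every $x\in C(a,b)$ in the wedge of $\tau$ at $ab$ belongs to $N$.

*Proof.* Suppose $x\notin N$. Consider the tetrahedra of $T$ having an edge in some facet through $x$. None belongs to $B$. They are connected in $D$, because the tetrahedra around each edge are connected and the outer triangles in these facets are connected through edges. So they lie in one branch $A$.

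Since $ax$ and $bx$ are outer, $a$, $b$ and $x$ are all vertices of $A$. The tetrahedra at $a$ are connected and include members of both $A$ and $B$. Hence $a$ is a vertex of the gate between them, and likewise $b$. The vertex $x$ is not on the gate, as $x\notin N$.

If the gate is a wall, take its plane. Otherwise take the two half-planes that start at the axis and contain the fins. By Lemma 2 this set meets $P$ exactly in the gate. It divides space into two closed regions, no tetrahedron of $T$ crosses it, and only the arcs of the gate join the two regions. Thus $B$ lies in one region and $A$ in the other, and $x$ lies outside the region of $B$.

If $ab$ is an edge of the wall, or is the axis, then the region of $B$ is a union of half-planes bounded by the line $ab$. It contains the wedge of $\tau$, and hence $x$, a contradiction.

In the remaining case the gate is $\{uvp,uvp'\}$ and, by symmetry, $a=p$ and $b\in\{u,v,p'\}$. Let $\sigma=uvpq$ be the tetrahedron of $B$ on $uvp$. Its other two faces at $p$ are outer triangles or walls, and $uvp'$ does not contain $p$. So a simple path from $\sigma$ through triangles containing $p$ enters a branch and cannot leave it. Therefore $\sigma$ is the only tetrahedron of $B$ at $p$.

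Consequently $\tau=\sigma$, and the pivot is an outer edge of $\sigma$ at $p$. By Lemma 7(a) it is $pq$, so $q=p'$. But then all four faces of $\sigma$ are on the surface, contradicting $m\ge2$. ∎

**Lemma 9.** The sum of $|C(a,b)\cap N|$ over all edges $ab$ of $B$ is at most $224s^3m$.

*Proof.* We first show that any $X\subseteq V$ spans at most $3s|X|$ outer segments. Suppose that $\phi$ facets contain at least three vertices of $X$, with $\iota$ incidences in total. Planarity gives $3\phi\le\iota\le2(|X|+\phi)$, so $\iota\le6|X|$. These facets contribute at most $3(s-1)|X|$ segments. The segments from the other facets do not cross, so there are at most $3|X|$ of them.

Hence $N$ can be ordered so that each vertex is joined by outer segments to at most $6s$ later vertices. A vertex $x\in C(a,b)\cap N$ either precedes both $a$ and $b$, or is a later neighbour of one of them. The sum is therefore at most
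$$\binom{6s}{2}|N|+12s\cdot6m\le216s^3m+72sm\le224s^3m.\qquad∎$$

*Proof of Theorem 1.* Use the actions of Lemma 5 and the turns of Lemma 7. The surface has at most $4m-2(m-1)=2m+2$ triangles, and Step 3 reaches all of them by Lemma 6.

Step 4 labels every corner. Indeed, a walk through the tetrahedra at a vertex, from a member of $B$ to an outer triangle at that vertex, meets the surface of $B$.

By Lemma 8, the rank of a turn counts only vertices of $C(a,b)\cap N$ in the swept wedges. A vertex lies in at most two wedges at $ab$, so by Lemma 7(b) it is counted at most six times for that pivot. Lemma 9 bounds the total by $6\cdot224s^3m$. ∎

### 3.3 The deterministic algorithm

Let $\mathcal B$ consist of all single tetrahedra and all outputs of **NDBLOCK** within the bounds of Theorem 1, for $2\le m\le8k$. It contains every block of every solution.

For $B\in\mathcal B$, split $\partial B$ as $g_1+\dots+g_r$ by keeping each plain triangle alone and grouping the triangles with the same inner edge. Discard $B$ if a triangle of $\partial B$ has more than one inner edge. For a true block, the $g_i$ are its gates by Lemma 4(c).

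The algorithm keeps a table $M$ of multisets, indexed by sums of at most two oriented inner triangles, including $0$. To *offer* a nonempty multiset $A$ means to store it in $M[\partial A]$, provided that:

- $\partial A$ is an index;
- $|A|\le n-3+k$ and $\operatorname{vol}A\le\operatorname{vol}P$;
- the entry is undefined or has more than $|A|$ members.

> **MINTRI**$(P,k)$
> 1. Compute $\mathcal B$ and leave all entries of $M$ undefined.
> 2. Repeat the following until $M$ stops changing, omitting sums that use undefined entries.
>    - 2.1. Offer $M[c]+M[c']$ for all indices $c,c'$.
>    - 2.2. For each $B\in\mathcal B$, offer $B+\sum_iM[-g_i]$ and, for each $j$, offer $B+\sum_{i\ne j}M[-g_i]$.
> 3. Return YES if $M[0]$ is defined, and NO otherwise.

**Theorem 2.** **MINTRI** decides Parameterized Minimum Triangulation in time $O^*(s^{O(k)})$. On a yes-instance, $M[0]$ is a minimum triangulation.

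*Proof.* If $M[0]$ is defined, its volume lies in $(0,\operatorname{vol}P]$. By Lemma 1 it is a triangulation, and its size is at most $n-3+k$.

Conversely, let $T$ be any solution. A *part* is a nonempty connected union of blocks that is left by no arc, by exactly one wall, or by exactly two fins with a common axis. We show by induction on $|A|$ that, for each part $A$, the final entry $M[\partial A]$ is defined and has at most $|A|$ members. By Lemma 1(a), such an entry has the same volume as $A$.

Suppose that all arcs leaving $A$ are doors of one block $B\subseteq A$. Then there are none, or they form a gate of $B$. So $A$ is the disjoint union of $B$ and the branches behind its other gates, which are smaller parts.

Otherwise two fins leave $A$ from different blocks. Their cycle in $\bar D$ passes through $A$ along a path with at least one door. This door lies on no other cycle, so deleting it splits $A$ into two smaller parts.

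In either case, replace the smaller parts by their table entries. The resulting multiset has the same $\partial$ and the same volume as $A$, and it has at most $|A|$ members. It is offered in Step 2.2 or Step 2.1, respectively. This completes the induction. Taking $A=T$ gives $|M[0]|\le|T|$.

For the running time we may assume $k\le n$, since size $2n-7$ is always attainable. For each $m$ there are at most $5^{3m+1}$ action sequences and $O(mn^3)$ starts for Step 3. Pad each turn sequence to length $3m$ with turns of rank 1. The number of turn sequences is then at most
$$6^{3m}\binom{1345s^3m}{3m}=2^{O(m)}s^{9m}.$$
Thus $\mathcal B$ is computed in time $O^*(s^{O(k)})$. The table has $O(n^6)$ entries, and each changes $O(n)$ times. So Step 2 has polynomially many rounds, each taking time $O^*(|\mathcal B|)$. ∎

**Theorem 3.** A minimum triangulation of any convex 3-polytope can be found in time $O^*(2^{O(n)})$.

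*Proof.* Apply Lemma 5 with $B=T$ and $|T|\le2n-7$. Enumerate the action sequence, one labelled surface triangle, and the triangulation of the boundary of $P$. The last has at most $4^{2n-4}$ choices by the Catalan bound. The neighbours in Step 3 are now the adjacent triangles of this boundary triangulation, so no turns are needed. Test each output by Lemma 1(b) and keep a smallest one. ∎

## 4 The Hardness of Parameterized Minimum Triangulation

The dependence on $s$ in Theorem 2 cannot be removed unless FPT = W[1].

**Theorem 4.** Parameterized Minimum Triangulation is W[1]-hard with respect to $k$.

The reduction forces a bounded number of bottom triangles to choose apexes on top of the polytope. We twist the top by a right angle, so that neighbouring tetrahedra almost touch. A small displacement of an apex then decides whether they overlap.

### 4.1 Two ingredients

A point is *beyond* a facet if it strictly violates the inequality of that facet and strictly satisfies all the others. The next lemma collects the properties of the cupola of Below, De Loera and Richter-Gebert. Indices are taken modulo 3.

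**Lemma 10** [2, Section 2]. Let $F$ be a facet of a convex 3-polytope $Q$. Let $K$ be a triangular cone meeting $F$ in a triangle in the relative interior of $F$, and let $h\ge1$. A convex polytope $U$, called a *cupola*, with the following properties can be built in time polynomial in $h$ and the encoding lengths of $Q$ and $K$.

(a) $U$ is beyond $F$, and $Q$ is beyond a facet $a_1a_2a_3$ of $U$.

(b) $U$ consists of a Schönhardt polyhedron and three chains of $h+1$ tetrahedra. The polyhedron has faces $a_1a_2a_3$, $b_1b_2b_3$, $a_ib_ia_{i+1}$ and $b_ia_{i+1}b_{i+1}$. The planes $b_ia_{i+1}b_{i+1}$ bound $K$. The tetrahedra of the $i$-th chain share the edge $b_ia_{i+1}$, and their other edges are edges of $U$.

(c) Suppose that $a_1a_2a_3$ cuts $U$ off from a convex polytope with $n$ vertices. In every triangulation of size less than $n-3+h$, the tetrahedron on the facet $b_1b_2b_3$, the *skylight*, has its fourth vertex in $K\setminus U$.

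In (c), vertices outside $K$ are excluded by the proposition on cupolas in [2, Section 2.2], and vertices of $U$ by the argument given for it.

The second ingredient is our source problem. Divide an equilateral triangle $\Delta$ of side $\ell\ge3$, centred at the origin, into $\ell^2$ unit triangles called *cells*. A cell is *up* if it points the same way as $\Delta$, and *down* otherwise.

In **Cell Labelling**, each cell has a nonempty list of labellings. A labelling gives the three edges of the cell integers with sum 0, and gives 0 to edges on the boundary of $\Delta$. We must choose one labelling per cell so that the choices agree on every shared edge.

**Lemma 11.** Cell Labelling is W[1]-hard with respect to $\ell$, even with polynomially bounded labels. Moreover, a choice is a solution if on every shared edge the label from the up cell is at most the label from the down cell.

*Proof.* Grid Tiling is a W[1]-hard binary constraint problem on a $\kappa\times\kappa$ grid, with parameter $\kappa$ [7]. Put its variables on a rhombus of interior grid points of $\Delta$, where $\ell=2\kappa+1$. Number the values $0,\dots,\beta-1$, and allow only the value 0 at all other grid points.

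Properly colour the grid points by $\chi\in\{0,1,2\}$. Direct the edges counterclockwise around the up cells, so that every cell is a directed cycle. For each assignment $\varphi$ to the corners of a cell that satisfies the constraints among them, list the labelling that gives each edge $u\to v$ the number
$$\varphi(v)\beta^{\chi(v)}-\varphi(u)\beta^{\chi(u)}.$$
This number determines both $\varphi(u)$ and $\varphi(v)$. Hence the solutions of the two instances correspond. If a list is empty, we output a fixed no-instance.

For the second assertion, the labels on the shared edges sum to 0 both for the up cells and for the down cells. So all the inequalities are equalities. ∎

### 4.2 The construction

Let $\Lambda$ bound the absolute values of the labels. Take a rational $\varepsilon>0$ that is sufficiently small as a computable function of $\ell$, and put
$$\delta=\frac{\varepsilon}{2\Lambda+\ell},\qquad\eta=\varepsilon\delta.$$
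Constants in $O$ and $\Omega$ may now depend on $\ell$, but not on $\varepsilon$ or on the lists.

Let $c_t$ be the centre of a cell $t$. Let $o_t$ be its image under the counterclockwise rotation by $90^\circ$ about the origin. Let $\nu_1,\nu_2,\nu_3$ be the outer unit normals of an up cell. For a labelling $x$ of $t$, with $x_i$ on the edge normal to $\nu_i$, define its *ideal position*
$$y=o_t+\delta\Bigl(c_t+\tfrac23\sum_i x_i\nu_i\Bigr).$$
Then $|y-o_t|\le\varepsilon$.

If an up cell $t$ and a down cell $t'$ share an edge with normal $\nu_i$, then $c_{t'}-c_t=\nu_i/\sqrt3$, and $o_{t'}-o_t$ is parallel to that edge. So the ideal positions $y,y'$ of their labellings $x,x'$ satisfy
$$\nu_i\cdot(y'-y)=\delta\,(x_i'-x_i+1/\sqrt3). \tag{3}$$

*The base.* Let $\Delta_0$ be an equilateral triangle centred at the origin with inradius $10\ell$. The bottom points are the grid points of $\Delta$ and the corners of $\Delta_0$. The top points are the corners of $-\Delta_0$ and, for each cell $t$, the corners of an equilateral triangle with centre $o_t$ and circumradius $1/10$.

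Round all these points to rational points within distance $\eta$. Lift a bottom point $p$ to height $\eta|p|^2$ and a top point $p$ to height $1-\eta|p|^2$. Let $Q$ be the convex hull. All lifted points are vertices of $Q$. By the empty circle property, each cell $t$ lifts to a facet $F_t$, and the triangle around $o_t$ lifts to a facet $G_t$. With $n_Q$ the number of vertices of $Q$, set
$$k=\binom{n_Q+9\ell^2}{2}.$$

*The cupolas.* Shrink $F_t$ about its centroid by the factor $1-\eta$. Let $K_t$ be the cone over this triangle whose apex lies at height $100/99$ on the line through $(c_t,0)$ and $(o_t,1)$. Up to an error $O(\eta)$, its section at height 1 is a copy of $t$ scaled by $1/100$ and centred at $o_t$.

One after another, attach to each $F_t$ a cupola for $K_t$ with $h=k+1$, taking the convex hull each time. The corners of its skylight lie on the edges of $K_t$ and beyond $F_t$. The bottom of $Q$ is flat up to $O(\eta)$, so they are within $O(\eta)$ of the corners of $t\times\{0\}$.

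*The keys.* Suppose that $t$ has $r$ labellings, and write $G_t=z\,d_0\,d_r$. Move the ideal positions by at most $\eta$ to rational points having distinct directions from $z$ in the vertical projection.

Take a triangle spanned by $d_0$, $d_r$ and a point beyond $G_t$. Inside it choose a strictly convex polygonal arc $d_0,d_1,\dots,d_r$, close to the segment $d_0d_r$, such that each triangle $zd_{i-1}d_i$ has one of the positions in the interior of its projection. This attaches to $G_t$ a pyramid with apex $z$, whose base $d_0\cdots d_r$ becomes a facet.

Vertically above each position put a vertex, called a *key*, just beyond the facet $zd_{i-1}d_i$. Keep the keys low enough that all segments $zd_i$ remain edges. The facets $G_t$ are disjoint, so these additions do not interfere with each other. Each key is within $O(\eta)$ of $(y,1)$, where $y$ is its ideal position.

Let $P$ be the resulting polytope. The keys of $t$ lie in the interior of $K_t$, while $z$ and the $d_i$ lie outside it. The portion of $K_t$ between the planes of $F_t$ and $G_t$ lies in $Q$ and contains no vertex. Thus the only vertices of $P$ in $K_t$, outside the cupola of $t$, are the keys of $t$.

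For an instance of length $L$, the base has encoding length at most $f(\ell)\log L$ for a computable $f$. The $\ell^2$ cupolas therefore take time $(f(\ell)\log L)^{g(\ell)}$ for a computable $g$, which is an FPT bound. The keys take polynomial time, and $k$ depends only on $\ell$.

### 4.3 Correctness of the reduction

**Lemma 12.** If $P$ has a triangulation of size at most $n-3+k$, then the Cell Labelling instance has a solution.

*Proof.* By Lemma 10(c), each skylight is joined to a key of its cell. Choose the corresponding labellings. Suppose that $x_i>x_i'$ on the edge between an up cell $t$ and a down cell $t'$. By (3), $\nu_i\cdot(y'-y)\le-0.4\delta$.

Consider the ideal tetrahedra with bases $t\times\{0\}$ and $t'\times\{0\}$ and apexes $(y,1)$ and $(y',1)$. Their sections at height $1/4$ are $\frac34t+\frac14y$ and $\frac34t'+\frac14y'$. The two copies of the shared edge have length $3/4$. They are shifted by at most $1/4$ along that edge, and into each other by an amount between $\delta/10$ and $\varepsilon$.

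So the ideal tetrahedra share a ball of radius $\Omega(\delta)$. The vertices of the actual tetrahedra differ from theirs by $O(\varepsilon\delta)$, so the actual tetrahedra overlap too. This is impossible, and Lemma 11 shows that the choice is a solution. ∎

**Lemma 13.** If the Cell Labelling instance has a solution, then $P$ has a triangulation with at most $k$ inner edges.

*Proof.* We fill $P$ in four stages. We keep the oriented faces of the tetrahedra cancelling in pairs, except for those bounding the region filled so far. Lemma 1(b) then applies at the end.

*Stage 1: a twisted model.* Put the unrounded grid at height 0 and the points $o_t$ at height 1. For each grid point $v$ other than a corner of $\Delta$, let $H_v$ be the hexagon or triangle formed by the $o_t$ with $v\in t$. Take the following tetrahedra:

1. each cell $t$ joined with $o_t$;
2. each shared edge $t\cap t'$ joined with $o_to_{t'}$;
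3. each $v$ joined with the triangles of a fixed triangulation of $H_v$;
4. for each side of $\Delta$, the joins of $f_i$ with $g_j$ for $j<i$. Here $f_1,\dots,f_\ell$ are the unit edges of the side in counterclockwise order, $t_j$ is the cell on $f_j$, and $g_j=o_{t_j}o_{t_{j+1}}$.

To check that they fit, replace the angle $90^\circ$ by $\theta$ and inspect a horizontal section, as in the Cayley trick [9]. For $\theta=0$, types 1–3 give a piece of the tiling by triangles, rectangles and hexagons. Increasing $\theta$ preserves which pieces share a side. It also preserves their orientations while $\theta<90^\circ$, since only type 2 changes area, by the factor $\cos\theta$. This is the pattern of a twist tessellation [14].

The union of these pieces is bounded by three staircases $f_1,g_1,f_2,\dots,f_\ell$. For $\theta>0$, the parallelograms of type 4 complete it to a convex hexagon. Its side directions, measured from a side of $\Delta$, are $0,\theta,120^\circ,120^\circ+\theta,240^\circ,240^\circ+\theta$. So the tetrahedra fill the convex hull of the model. At $\theta=90^\circ$, exactly those of type 2 become flat, and we retain them for the moment.

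Add the corners of $\Delta_0\times\{0\}$ and $-\Delta_0\times\{1\}$ by *placing* [9], that is, join each new point to the boundary triangles strictly visible from it. The filled region is now an octahedron.

*Stage 2: perturbation.* Move the bottom points and the corners of $-\Delta_0$ to their positions in $P$. Move each $o_t$ to the key chosen by the solution. All tetrahedra that were not flat keep their orientation, because $\varepsilon$ is small. By (3), those of type 2 acquire signed volume $\delta/(6\sqrt3)\pm O(\eta)>0$.

The top of the filled region is now a triangulated terrain whose vertices lie on the upper hull of $P$. We apply Lawson's flips [15]. If an edge of the terrain is reflex, its two triangles project to a strictly convex quadrilateral, since otherwise a vertex would lie below the hull of the other three. Add the tetrahedron on these four vertices. The volume increases each time, so the process ends, and it ends at the upper hull.

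Treat the bottom in the same way. The filled region is now convex, and it contains the join of each $F_t$ with its chosen key.

*Stage 3: the other top vertices.* For each cell, let the chosen key lie over $zd_{i-1}d_i$. Add $z,d_0,d_r,d_{i-1},d_i$ by placing. What remains over $G_t$ are the pyramids with apex $z$ over $d_0\cdots d_{i-1}$ and $d_i\cdots d_r$, and one tetrahedron for each other key. Triangulate the bases of the pyramids and join them to $z$. Every edge introduced in filling these remaining pieces is outer in $P$.

*Stage 4: the cupolas.* Let $x$ be the chosen key of $t$. Consider the union of the Schönhardt polyhedron with $\operatorname{conv}(F_t\cup\{a_1,a_2,a_3\})$, with its boundary triangulated. The point $x$ is strictly on the inner side of each boundary triangle other than $F_t$:

- for triangles in facets of $P$, by convexity;
- for $b_ia_{i+1}b_{i+1}$, because $x$ is in the interior of $K_t$;
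- for $a_ib_ia_{i+1}$, because the segment $xb_i$ crosses the interior of $a_1a_2a_3$.

Replace the join of $F_t$ and $x$ by the joins of $x$ with these triangles, and add the three chains of Lemma 10(b).

This completes a triangulation of $P$. Each endpoint of an inner edge is a vertex of $Q$ or one of nine further vertices per cell: the chosen key, its neighbours $d_{i-1}$ and $d_i$, and the six vertices of the Schönhardt polyhedron. Hence there are at most $k$ inner edges. ∎

*Proof of Theorem 4.* By Lemmas 12 and 13 and equation (1), the construction is a parameterized reduction from Cell Labelling. That problem is W[1]-hard by Lemma 11. ∎

## 5 Conclusion

We have shown that Parameterized Minimum Triangulation is solvable in time $O^*(s^{O(k)})$ and is W[1]-hard with respect to $k$ alone. In particular, it has a single-exponential FPT algorithm on simplicial polytopes. The base of the exponential is large, and we have not tried to reduce it. Our reduction uses both large facets and vertices of large degree, so it leaves the case of simple polytopes open. We also do not know whether the problem has a polynomial kernel on simplicial polytopes.
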